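\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\bfq{\mathbf{q}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cR{\mathcal{R}}
\newcommand\cW{\mathcal{W}}
\newcommand\fr[1]{\mathfrak{#1}}
\newcommand\tM{\widetilde{M}}

\title{The Cauchy Problem for Darboux Integrable Systems\\ with Any Number of Characteristics}
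\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theory of the Vessiot group of a Darboux integrable system was developed for systems with two families of characteristics. This article establishes it for any number $n$ of families, and so for hyperbolic equations of any order and hyperbolic systems of any size in the plane. Near a generic point, every such Darboux integrable system is in a unique way a slice of the quotient of a product of $n$ under-determined systems of ODE by a Lie group $G$. Its Cauchy problem reduces to one equation of Lie type for $G$. For strictly hyperbolic quasi-linear first order systems we prove that the simple factors of $G$ have rank at most two, and that the types $A_1$, $A_2$, $B_2$, $G_2$ all occur. For these systems quadratures and linear systems of at most seven ODE always suffice, whatever the number of unknowns and the order of the intermediate integrals.
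\end{abstract}

\noindent\emph{Key words:} Cauchy problem; Darboux integrability; Vessiot group; rank 2 distributions

\noindent\emph{Mathematics Subject Classification:} 58A15; 35L45; 58J70; 35A30; 58A30

\section{Introduction}

D'Alembert's formula writes a solution of the wave equation as a sum of two waves, one for each family of characteristics, and finds the waves from the initial data by a quadrature. Some non-linear systems with more than two families have similar formulas. On the plane $x_1+x_2+x_3=0$ consider
\begin{gather}\label{LV}
(\partial_j-\partial_k)v_i=v_i(v_j+v_k),
\end{gather}
where $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$. The solutions with $v_1v_2v_3\neq0$ are locally
\begin{gather}\label{LVsol}
v_i=f_i'(x_i)\left(\frac{1}{f_i(x_i)-f_j(x_j)}-\frac{1}{f_i(x_i)-f_k(x_k)}\right),
\end{gather}
and the $f_i$ are found from the Cauchy data by solving a linear system of two ODE (Example~\ref{ExLV}). Formula~\eqref{LVsol} is unchanged when one M\"obius transformation is applied to all the $f_i$. It also makes sense when $x_1$, $x_2$, $x_3$ are independent, so that the plane is a slice of a larger space with one coordinate for each family of characteristics.

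Our first result is that every Darboux integrable hyperbolic system has both of these features.

\begin{Theorem}\label{Main1}
Let $I$ be a Darboux integrable hyperbolic Pfaffian system on $M$, with $m$ independent variables and $n$ characteristics. About a generic point there are manifolds $M_1,\dots,M_n$ with distributions $\cD_1,\dots,\cD_n$, a finite-dimensional Lie group $G$ of symmetries of each $\cD_i$, and a $G$-invariant submanifold $S\subset M_1\times\dots\times M_n$ of codimension $n-m$, such that $M=S/G$ and the solutions of $I$ are the images of the intersections
\begin{gather*}
S\cap(c_1\times\dots\times c_n),\qquad c_i\ \text{an integral curve of}\ \cD_i.
\end{gather*}
When normalized as in Definition~{\rm\ref{Data}} these data are unique. Conversely, all such data define, after one prolongation, a Darboux integrable hyperbolic system.
\end{Theorem}

We call $G$ the \emph{Vessiot group} of $I$. It governs the initial value problem.

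\begin{Theorem}\label{Main2}
In the setting of Theorem~{\rm\ref{Main1}}, the local Cauchy problem with non-characteristic data is solved by one equation of fundamental Lie type for $G$, followed by the inversion of implicit functions. If $G$ is solvable, this equation is solved by quadratures.
\end{Theorem}

In general an equation of Lie type splits into quadratures and one equation for each simple factor of a Levi subalgebra. The difficulty of the Cauchy problem therefore depends on which simple factors can appear. For determined systems there are very few.

\begin{Theorem}\label{Main3}
Let
\begin{gather}\label{QL}
u_t+A(x,t,u)u_x=b(x,t,u),\qquad u\in\R^N,
\end{gather}
be a hyperbolic system, with characteristics of constant multiplicities at most $s$, which is Darboux integrable at some order. Let $\fr s$ be a simple factor of a Levi subalgebra of its Vessiot algebra, and let $r$ be the rank of $\fr s\otimes\C$. Then $r\le(s+1)(s+4)$.

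If the system is strictly hyperbolic then $r\le2$, and each of the types $A_1$, $A_2$, $B_2$, $G_2$ occurs. Its Cauchy problem is then solved by quadratures and linear systems of at most seven ODE, with complex coefficients allowed.
\end{Theorem}

These bounds depend neither on $N$ nor on the order at which Darboux's method succeeds.

Darboux's method was extended long ago to equations of higher order and to involutive systems, see Kaki\'e~\cite{Ka}. In that form it leads to a completely integrable non-linear system with no evident group. Vessiot~\cite{Ve} discovered the group for second order equations. Anderson, Fels and Vassiliou~\cite{AFV} constructed it, together with the quotient representation, for systems with two complementary characteristic systems, and Eendebak~\cite{Ee} independently gave a geometric construction of its Lie algebra. Anderson and Fels~\cite{AF} deduced Theorem~\ref{Main2} for $m=n=2$, and our solution of the Cauchy problem follows their plan of lifting and projecting the data.

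All of these constructions start from a splitting of the distribution $\ann I$ into one summand for each characteristic. When $n>m$, as for a third order equation in the plane, the characteristic covectors are linearly dependent and there is no such splitting. We remove this obstacle in Theorem~\ref{Split} by adding $n-m$ independent variables. The group is then found from commuting Lie algebras of vector fields, an idea that is also used in~\cite{Ee}. The slice $S$ resembles the implicit equations in Tsarev's generalized hodograph method~\cite{Ts}. Agafonov~\cite{Ag} used that method for Darboux integrable diagonal systems of hydrodynamic type, and noticed Lie systems there.

Theorem~\ref{Main3} rests on a bound for simple Lie algebras of symmetries of a distribution, which is proved in Appendix~\ref{App}. Bounds for arbitrary symmetry algebras of rank~2 distributions are given in~\cite{DaZ,DZ}, and Anderson and Kruglikov~\cite{AK} applied bounds of that kind to second order Darboux integrable equations. We need a finer statement for simple algebras and prove it directly.

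Our results are local and concern real characteristics, with solutions depending on functions of one variable. We do not treat the decomposable systems of~\cite{AFV} whose solutions depend on functions of several variables. For $s>1$ we do not claim that the bound in Theorem~\ref{Main3} is sharp.

\section{Hyperbolic Pfaffian systems}

All objects are smooth, and all group actions and quotients are local. A point is \emph{generic} if it lies in a suitable open dense set. For a Pfaffian system $V\subset T^*M$ we write $\ann V$ for its annihilator and $V^\infty$ for the span of the differentials of its local first integrals. If $V^\infty=0$, then $\ann V$ is bracket generating at generic points.

\begin{Definition}
Let $2\le m\le n$. A Pfaffian system $I$ is \emph{hyperbolic}, with $m$ independent variables and $n$ characteristics of multiplicities $s_1,\dots,s_n\geq1$, if there are local coframes
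\begin{gather*}
\{\theta^a,\ \omega^1,\dots,\omega^m,\ \pi_i^\alpha\},\qquad 1\le i\le n,\quad 1\le\alpha\le s_i,
\end{gather*}
and pairwise independent forms $\omega_1,\dots,\omega_n$ with the same span as $\omega^1,\dots,\omega^m$, such that $I=\spn\{\theta^a\}$ and
\begin{gather}\label{Str}
\spn\{d\theta^a\}\equiv\spn\{\pi_i^\alpha\wedge\omega_i\}\mod I.
\end{gather}
\end{Definition}

The \emph{characteristic systems} are $V_i=I+\spn\{\omega_i,\pi_i^\alpha\}$. They are determined by $I$ up to order, because the decomposable forms in~\eqref{Str} are exactly those involving a single index $i$. A \emph{solution} is an $m$-dimensional integral manifold on which $\omega^1\wedge\dots\wedge\omega^m\ne0$. Its tangent planes are among the integral elements
\begin{gather}\label{IE}
\theta^a=0,\qquad \pi_i^\alpha=p_i^\alpha\omega_i,\qquad p_i^\alpha\in\R.
\end{gather}
An integral curve $\gamma$ is \emph{non-characteristic} if $\omega_i(\dot\gamma)\ne0$ for all $i$. The Cauchy problem asks for a solution containing $\gamma$.

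For $m=n=2$ and $s_1=s_2=1$ these are the hyperbolic Pfaffian systems of~\cite{AF,BGH}. The definition also covers every system $u_t=F(x,t,u,u_x)$ for which $F_{u_x}$ is diagonalizable over $\R$ with at least two eigenvalues, all of constant multiplicity. Indeed, if $\theta=du-p\,dx-F\,dt$ and $lF_p=-\lambda l$, then
\begin{gather*}
l\,d\theta\equiv-l\big(dp-(F_x+F_up)\,dt\big)\wedge(dx-\lambda\,dt)\mod\theta.
\end{gather*}
The same calculation applies to the prolongations. A strictly hyperbolic scalar equation of order $n$ in the plane likewise defines a hyperbolic system with $n$ simple characteristics.

The system $I$ is \emph{Darboux integrable} if
\begin{gather*}
I^\infty=0\qquad\text{and}\qquad V_i=I+V_i^\infty,\quad 1\le i\le n.
\end{gather*}
For $n=2$ this is the usual condition. A system of PDE is Darboux integrable at some order if one of its prolongations is Darboux integrable.

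\section{Slices of quotient systems}

In this section we describe the data in Theorem~\ref{Main1} and show that they always produce Darboux integrable systems. Vector fields on a factor of $P=M_1\times\dots\times M_n$ are also regarded as vector fields on $P$.

\begin{Definition}\label{Data}
\emph{Superposition data} consist of the following.
\begin{itemize}\itemsep=0pt
\item[$(i)$] Manifolds $M_i$ with base points $o_i$ and bracket generating distributions $\cD_i$ of rank $1+s_i\ge2$.
\item[$(ii)$] A Lie group $G$ acting on each $M_i$ by symmetries of $\cD_i$. For $\xi\in\fr g$, the generator $\xi_i$ on $M_i$ is either identically zero or nowhere in $\cD_i$. If $\xi\ne0$, at least two of the $\xi_i$ are non-zero.
\item[$(iii)$] A $G$-invariant submanifold $S\subset P$ of codimension $n-m$ through $o=(o_1,\dots,o_n)$, such that for some lines $\ell_i\subset\cD_i$ at $o_i$,
\begin{gather}\label{Trans}
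T_oP=T_oS+\sum_{k\ne i,j}\ell_k\qquad\text{for all}\ i\ne j.
\end{gather}
\end{itemize}
\end{Definition}

Condition~\eqref{Trans} says that $T_oS\cap\bigoplus\ell_k$ has dimension $m$ and projects onto every $\ell_i\oplus\ell_j$. Near $o$ we define distributions on $S$ by
\begin{gather*}
\cC=TS\cap\bigoplus_j\cD_j,\qquad\cC_i=TS\cap\bigoplus_{j\ne i}\cD_j.
\end{gather*}
The projection $\cC\to\cD_i$ is onto and has kernel $\cC_i$. By $(ii)$ the action on $S$ is free, and the quotient map $\bfq:S\to S/G$ is injective on $\cC$. We say that the data \emph{represent} a hyperbolic system $I$ on $M$ if, locally,
\begin{gather*}
M=S/G,\qquad\ann I=\bfq_*\cC,\qquad\ann V_i=\bfq_*\cC_i.
\end{gather*}
In that case $\omega_i$ and the $\pi_i^\alpha$ are linear coordinates on $\cC/\cC_i\cong\cD_i$.

\begin{Lemma}\label{Sep}
A function on $S$ which is annihilated by $\cC_i$ is locally the pullback of a function on~$M_i$.
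\end{Lemma}

\begin{proof}
Extend each $\ell_k$ to a vector field $X_k$ in $\cD_k$. The fields $X_k$, $k\ne i$, commute and their span is transverse to $S$. The given function therefore extends to a function $\Phi$ on $P$ with $X_k\Phi=0$ for $k\ne i$.

Let $Y$ be a section of $\cD_j$ on $M_j$, where $j\ne i$. At a point of $S$ we can add to $Y$ a combination of these $X_k$ to get a vector in $\cC_i$, so $Y\Phi=0$ on $S$. Moreover $Y\Phi$ is annihilated by the $X_k$ with $k\ne i,j$. By~\eqref{Trans} their flows carry $S$ over a neighbourhood of $o$, so $Y\Phi=0$ identically. Since $\cD_j$ is bracket generating, $\Phi$ does not depend on the factor $M_j$.
\end{proof}

To \emph{prolong} the data, replace $M_i$ by the manifold $M_i^{(1)}$ of lines in $\cD_i$ near $\ell_i$. Give it the distribution $\cD_i^{(1)}$ whose fibre at a line is the preimage of that line, and replace $S$ by its preimage. Conditions $(i)$--$(iii)$ are preserved.

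\begin{Theorem}\label{Conv}
The prolongation of any superposition data represents a Darboux integrable hyperbolic system. If the data represent $I$, their prolongation represents the prolongation of~$I$.
\end{Theorem}

\begin{proof}
By $(ii)$ there are $G$-invariant functions $x_i$, $y_i^\alpha$ on $M_i$ whose differentials restrict to a basis of $\cD_i^*$, with $dx_i\ne0$ on $\ell_i$. The slopes $p_i^\alpha=dy_i^\alpha/dx_i$ are invariant functions on $M_i^{(1)}$. The annihilator of $\cD_i^{(1)}$ is spanned by $\ann\cD_i$ and the forms $dy_i^\alpha-p_i^\alpha dx_i$. Modulo this annihilator, the derivatives of the former vanish and those of the latter are $dx_i\wedge dp_i^\alpha$.

On the prolonged distribution $\cC^{(1)}$ the $dp_i^\alpha$ are independent. By~\eqref{Trans} the $dx_i$ are pairwise independent there and span a complementary space of dimension $m$. All these functions descend to the quotient. The quotient system therefore satisfies~\eqref{Str} with $\omega_i\equiv dx_i$ and $\pi_i^\alpha=dp_i^\alpha$, and $x_i$, $p_i^\alpha$ are first integrals of $V_i$. By Lemma~\ref{Sep}, a first integral of the quotient system is a function on $M_1^{(1)}$. It is annihilated by $\cD_1^{(1)}$, so it is constant.

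For the last statement, \eqref{IE} shows that the integral elements of $I$ are the planes $\bfq_*(\cC\cap\bigoplus\ell_i')$, with one line $\ell_i'$ in each $\cD_i$. This identifies the two prolongations and their tautological distributions.
\end{proof}

\section{The Vessiot group and the quotient representation}

\subsection{Separating the characteristics}

Let $I$ be Darboux integrable and let $o\in M$. Choose first integrals $x_i$, $y_i^\alpha$ of $V_i$ with $dx_i\equiv\omega_i$ and $dy_i^\alpha\equiv\pi_i^\alpha$ modulo $I$ at $o$. Near $o$ the $dy_i^\alpha$ are independent modulo $I$, and
\begin{gather*}
\cH=\ann\big(I+\spn\{dy_i^\alpha\}\big)
\end{gather*}
has rank $m$. The $dx_i$ are pairwise independent on $\cH$ and span $\cH^*$. By~\eqref{Str}, every section $\theta$ of $I$ satisfies
\begin{gather}\label{Str2}
d\theta\equiv\sum_i(dx_i\wedge\eta_i+\zeta_i)\mod I,\qquad \eta_i\in\spn\{dy_i^\alpha\},\quad\zeta_i\in\Lambda^2\spn\{dy_i^\alpha\}.
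\end{gather}
Hence $\cH$ is integrable. Complete the $y_i^\alpha$ to a full set $(y,w)$ of its first integrals. Then $I$ has a basis
\begin{gather}\label{Theta}
\theta^a=dw^a-\sum_{i,\alpha}Q^a_{i\alpha}\,dy_i^\alpha.
\end{gather}
The map $(x,y,w)$ embeds a neighbourhood of $o$ with codimension $n-m$ in an open set $\tM$ of the coordinate space. For $i\ne j$ the map $(x_i,x_j,y,w)$ is a submersion on $M$.

\begin{Theorem}\label{Split}
The coefficient $Q^a_{i\alpha}$ is a function of $(x_i,y,w)$. On $\tM$ define
\begin{gather*}
X_i=\frac{\partial}{\partial x_i},\qquad Y_{i\alpha}=\frac{\partial}{\partial y_i^\alpha}+\sum_aQ^a_{i\alpha}(x_i,y,w)\frac{\partial}{\partial w^a}.
\end{gather*}
Then, near $o$, the fields $X_i$, $Y_{i\alpha}$ commute with the fields $X_j$, $Y_{j\beta}$ whenever $i\ne j$.
\end{Theorem}

\begin{proof}
Contract~\eqref{Str2} for $\theta=\theta^a$ with a vector $Z\in\cH$. Since the $dy_i^\alpha$ are independent modulo $I$, we get for each $i$
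\begin{gather*}
-\sum_\alpha Z(Q^a_{i\alpha})\,dy_i^\alpha=Z(x_i)\,\eta_i.
\end{gather*}
Thus $Q^a_{i\alpha}$ is constant on the fibres of $(x_i,y,w)$, and $\eta_i=-\sum_\alpha X_i(Q^a_{i\alpha})\,dy_i^\alpha$. The forms~\eqref{Theta} now make sense on $\tM$, and modulo these forms
\begin{gather*}
d\theta^a\equiv-\sum X_i(Q^a_{i\alpha})\,dx_i\wedge dy_i^\alpha-\sum Y_{j\beta}(Q^a_{i\alpha})\,dy_j^\beta\wedge dy_i^\alpha.
\end{gather*}
Restrict this to $M$ and compare it with~\eqref{Str2}. The terms containing $dx_i$ agree, so for $i\ne j$ the function
\begin{gather*}
Y_{j\beta}(Q^a_{i\alpha})-Y_{i\alpha}(Q^a_{j\beta})
\end{gather*}
vanishes on $M$. It depends only on $(x_i,x_j,y,w)$, and these are independent on $M$. It therefore vanishes on $\tM$, which gives $[Y_{i\alpha},Y_{j\beta}]=0$. The other brackets vanish because $Q^a_{i\alpha}$ does not depend on $x_j$.
\end{proof}

\subsection{Existence and uniqueness}

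Let $\fr a_i$ be the Lie algebra of vector fields on $\tM$ generated by $X_i$ and the $Y_{i\alpha}$, and let $\Delta_i$ be its pointwise span. The algebras $\fr a_i$ commute with one another. The rank of $\Delta_i$ depends only on $(x_i,y,w)$, and this map is open on $M$. For generic $o\in M$, therefore, each $\Delta_i$ has constant rank on a neighbourhood of $o$ in $\tM$, and $\ann I$ is bracket generating at $o$.

\begin{Theorem}\label{Rep}
Near such a point $o$ the system $I$ is represented by superposition data. These are unique up to local diffeomorphisms of the $M_i$ and an isomorphism of $\fr g$.
\end{Theorem}

\begin{proof}
\emph{The factors.} Sections of $\ann I$ extend to combinations of the $X_i$ and $Y_{i\alpha}$, so their iterated brackets lie in $\sum\Delta_i$. These brackets span $T_oM$, and together with the $X_i$ they span $T_o\tM$. Hence $\sum\Delta_i=T\tM$. Let $M_i$ be the leaf of the integrable distribution $\Delta_i$ through $o$, and let $\cD_i=\spn\{X_i,Y_{i\alpha}\}$ on $M_i$. This gives $(i)$.

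Choose elements of $\fr a_i$ forming a frame of $\Delta_i$, and let $\phi_i(\tau_i)$ be the composition of their flows, with vector of times $\tau_i$. Then $\tau_i\mapsto\phi_i(\tau_i)o$ is a chart on $M_i$. Define $\Sigma:P\to\tM$ by
\begin{gather*}
\Sigma\big(\phi_1(\tau_1)o,\dots,\phi_n(\tau_n)o\big)=\phi_1(\tau_1)\circ\dots\circ\phi_n(\tau_n)\,o.
\end{gather*}
The maps $\phi_j$ commute with one another, and they preserve $\fr a_i$ elementwise for $i\ne j$. Consequently $\Sigma$ relates each $Z\in\fr a_i$, regarded as a vector field on the factor $M_i$, to $Z$ on $\tM$. In particular $\Sigma$ is a submersion, and its derivative at the base point is $(v_1,\dots,v_n)\mapsto\sum v_i$.

\emph{The group.} Let $\fr g$ be the space of tuples $\xi=(\xi_1,\dots,\xi_n)$, where $\xi_i$ is a germ of a vector field on $M_i$ commuting with $\fr a_i$, such that
\begin{gather}\label{Rel}
\xi_1(o)+\dots+\xi_n(o)=0\quad\text{in}\ T_o\tM.
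\end{gather}
Each $\xi_i$ is invariant under $\phi_i(\tau_i)$, so it is determined by $\xi_i(o)$. Since $\Sigma$ intertwines the flows, \eqref{Rel} holds if and only if $\xi$ is everywhere tangent to the fibres of $\Sigma$. Thus $\fr g$ is a finite-dimensional Lie algebra.

We claim that every relation $\sum v_i=0$ with $v_i\in\Delta_i(o)$ comes from $\fr g$. Choose $Z_j\in\fr a_j$ with $Z_j(o)=v_j$. The field $-\sum_{j\ne i}Z_j$ commutes with $\fr a_i$, and its value at $o$ is $v_i\in T_oM_i$. By invariance under $\phi_i(\tau_i)$ it is tangent to $M_i$ at every point of $M_i$. Its restriction is the required $\xi_i$. It follows that the orbits of $\fr g$ are the fibres of $\Sigma$, so $\tM=P/G$.

The forms $dx_i$, $dy_i^\alpha$ annihilate $\Delta_j$ for $j\ne i$. By~\eqref{Rel} they annihilate $\xi_i(o)$. Hence $\xi_i(o)\in\cD_i$ only if $\xi_i=0$, and the same then holds at nearby points. Equation~\eqref{Rel} also shows that a non-zero $\xi$ has at least two non-zero components. This gives $(ii)$.

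\emph{The slice.} Put $S=\Sigma^{-1}(M)$ and $\ell_i=\R X_i$. Condition~\eqref{Trans} holds because $(x_i,x_j,y,w)$ is a submersion on $M$. The distribution $\Sigma_*\cC$ is the part of $TM$ annihilated by the forms~\eqref{Theta}, and $\Sigma_*\cC_i$ is cut out of it by $dx_i$, $dy_i^\alpha$. So the data represent $I$.

\emph{Uniqueness.} Suppose that $(M_i',\cD_i',G',S')$ also represent $I$ near $o$. By Lemma~\ref{Sep}, $x_i$ and $y_i^\alpha$ are $G'$-invariant functions on $M_i'$. Their differentials form a basis of $(\cD_i')^*$. The dual frame $X_i'$, $Y'_{i\alpha}$ is invariant and descends to $P'/G'$, which contains $M$ with codimension $n-m$.

The span of the commuting fields $X_i'$ meets $TM$ in $\cH$, and so it is transverse to $M$. Extend $w$ to $P'/G'$ as a first integral of these fields. Then $(x,y,w)$ are coordinates on $P'/G'$. In them $X_i'=\partial/\partial x_i$, and $Y'_{i\alpha}$ has the same form as $Y_{i\alpha}$, with coefficients $Q'^a_{i\alpha}$. These do not depend on $x_j$ for $j\ne i$, because $[X_j',Y'_{i\alpha}]=0$. They agree with $Q^a_{i\alpha}$ on $M$, and hence everywhere. So $P'/G'=\tM$, with the same frames.

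By $(ii)$, the quotient map $\Sigma':P'\to\tM$ is an immersion on the copy of $M_i'$ through the base point. As $\cD_i'$ is bracket generating, its image is the leaf $M_i$. With this identification $\Sigma'$ and $\Sigma$ agree at the base point and intertwine the same flows. Therefore $\Sigma'=\Sigma$ and $S'=S$. Finally $\fr g'$ commutes with the frames and is tangent to the fibres, so $\fr g'\subset\fr g$, and the dimensions are equal.
\end{proof}

The Lie algebra $\fr g$ is the \emph{Vessiot algebra} of $I$. By Theorems~\ref{Conv} and~\ref{Rep} it is unchanged by a small change of base point and by prolongation.

\begin{Remark}
For $n=2$ the slice is open and $G$ acts freely on both factors, so by uniqueness we recover the quotient representation used in~\cite{AF}. For $n\geq3$ the action on a factor need not be effective. The equation $u_{xxy}=u_{xyy}$ has solutions $f_1(x)+f_2(y)+f_3(x+y)$. Its Vessiot group is $\R^3$, the space of triples of affine functions with sum zero, and it acts on each factor through a quotient $\R^2$.
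\end{Remark}

\section{Solving the Cauchy problem}

Let $I$ be represented by superposition data and let $\gamma$ be a non-characteristic integral curve. Take any lift $\hat\sigma$ of $\gamma$ to $S$. There is a unique $\alpha(t)\in\fr g$ whose generator, added to the velocity of $\hat\sigma$, gives a vector in $\cC$. Since $\cC$ is invariant, the curve $\sigma(t)=g(t)\cdot\hat\sigma(t)$ is tangent to $\cC$ if and only if
\begin{gather}\label{Lie}
\dot g=(L_g)_*\alpha(t).
\end{gather}
This is an \emph{equation of fundamental Lie type}. Solve it with $g(t_0)=e$, and write $\sigma=(\sigma_1,\dots,\sigma_n)$.

\begin{Theorem}\label{Cauchy}
Near $(t_0,\dots,t_0)$ the set
\begin{gather*}
L=\big\{(t_1,\dots,t_n)\,\big|\,(\sigma_1(t_1),\dots,\sigma_n(t_n))\in S\big\}
\end{gather*}
is an $m$-dimensional manifold, and
\begin{gather}\label{dAl}
(t_1,\dots,t_n)\mapsto\bfq\big(\sigma_1(t_1),\dots,\sigma_n(t_n)\big),\qquad(t_1,\dots,t_n)\in L,
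\end{gather}
is the unique local solution of the Cauchy problem for $\gamma$.
\end{Theorem}

\begin{proof}
Since $\omega_i(\dot\gamma)\ne0$, each $\sigma_i$ is an immersed integral curve of $\cD_i$. A vector in $\cC$ projects into the line $\R\dot\sigma_i$ exactly when it satisfies $\pi_i^\alpha=p_i^\alpha\omega_i$, where $p_i^\alpha=\pi_i^\alpha(\dot\gamma)/\omega_i(\dot\gamma)$. Thus $TS\cap\bigoplus\R\dot\sigma_i$ is the lift of an integral element~\eqref{IE} and has dimension $m$. As $S$ has codimension $n-m$, the product of the curves is transverse to $S$. The intersection is tangent to $\cC$, on which $\bfq_*$ is injective. So~\eqref{dAl} is a solution, and setting $t_1=\dots=t_n$ recovers $\gamma$.

Now let $L'\subset M$ be any solution. The lifts of its tangent planes to $\cC$ form a distribution on $\bfq^{-1}(L')$. By~\eqref{IE} each lifted plane projects onto a line in each $\cD_i$. For every form $\kappa$ on $M_i$ annihilating $\cD_i$, the form $d\kappa$ therefore vanishes on the lifted planes. Hence the distribution is integrable. A leaf projects to $M_i$ with constant rank one, so it lies locally in a product of integral curves. If $L'$ contains $\gamma$, the leaf through $\sigma(t_0)$ contains $\sigma$, and these curves are the $\sigma_i$.
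\end{proof}

The second paragraph of the proof shows that every solution is the image of an intersection $S\cap(c_1\times\dots\times c_n)$. Together with Theorems~\ref{Conv} and~\ref{Rep}, this proves Theorem~\ref{Main1}.

If $\fr g$ is solvable then~\eqref{Lie} is solved by quadratures~\cite{Br}, and Theorem~\ref{Main2} follows. For general $\fr g$, one first solves the equations induced on the simple quotients of $\fr g$. Each of these is a linear system in any faithful representation of that quotient. What remains is an equation of Lie type for the radical, which is solved by quadratures.

\section{The Vessiot group of a quasi-linear system}

In this section we prove Theorem~\ref{Main3}. Let $M$ be a Darboux integrable prolongation of~\eqref{QL}, with coordinates $x$, $t$ and $u_l=\partial_x^lu$ for $0\le l\le k$, where $k\ge1$. Let $(M_i,\cD_i,G,S)$ represent it. The main step is to bring the factors down from order $k$ to order zero, where the group is large compared with them.

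\begin{Lemma}\label{Desc}
After a small change of base point there are $G$-equivariant submersions $M_i\to M_i^0$ and invariant bracket generating distributions $\cD_i^0$ on $M_i^0$, of rank at most $1+s_i$, such that
\begin{itemize}\itemsep=0pt
\item[$(i)$] the evaluation map $\fr g\to\bigoplus_iTM_i^0/\cD_i^0$ is onto at the points of $S$;
\item[$(ii)$] if $\xi\in\fr g$ acts trivially on an open subset of $M_i^0$, then $\xi_i=0$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\rho=(x,t,u):S\to\R^{2+N}$. Let the rows of $l_j$ be a basis of left eigenvectors of $A$ for the eigenvalue $\lambda_j$. The $\R^{1+s_j}$-valued form
\begin{gather*}
\psi_j=\rho^*\big(dx-\lambda_jdt,\ l_j(du-b\,dt)\big)
\end{gather*}
vanishes on $\cC_j$. By~\eqref{Trans} it extends uniquely to $TP|_S$ so as to vanish on $\cD_i$ for all $i\ne j$. The first component of $\psi_j$ is non-zero on $\cD_j$, so $\psi=(\psi_1,\dots,\psi_n)$ maps onto $\R^{n+N}$. Counting dimensions gives $\ker\psi=\ker\rho_*$.

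For $a\in M_i$, let $\cE_i(a)$ consist of the vectors $v\in T_aM_i$ such that $\psi_j(v)=0$ for all $j\ne i$, at every point of $S$ over $a$. It contains $\cD_i$. Shrinking $S$ can only enlarge these spaces. After moving the base point we may therefore assume that $\cE_i$ is a vector bundle whose generic rank does not increase on further shrinking. We may also assume that the bundles below have constant rank. All of them are $G$-invariant.

Let $\cW_i$ be the kernel of $\psi_i$ on $\cE_i$, which is at first a bundle over $S$. It lies in $\ker\rho_*$. Let $v$ and $Y$ be sections of $\cW_i$ and $\cC_i$. Since $\psi_i$ is a pullback by $\rho$, and $\psi_i(Y)=0$, we have $\psi_i([Y,v])=0$. Modulo $\bigoplus_{j\ne i}\cD_j$, the bracket $[Y,v]$ is the derivative of $v$ along $Y$ in the fixed vector space $\cE_i(a)$. So $\cW_i$ is constant along $\cC_i$, and by Lemma~\ref{Sep} it is a distribution on $M_i$.

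Next let $v$ and $v'$ be sections of $\cW_i$ and $\cE_i$ on $M_i$, and let $j\ne i$. By~\eqref{Trans} we can add to $v'$ a section of $\bigoplus_{h\ne i,j}\cD_h$ to get a field $\hat v$ tangent to $S$. Then $\psi_j(\hat v)=0$, and as before $\psi_j([v,\hat v])=0$. The brackets $[v,\hat v]$ and $[v,v']$ agree modulo $\bigoplus_{h\ne i,j}\cD_h$. Hence
\begin{gather}\label{WE}
[\cW_i,\cE_i]\subset\cE_i.
\end{gather}
Since $\cW_i=\cE_i\cap\ker\rho_*$, it follows that $\cW_i$ is integrable. We define $M_i^0=M_i/\cW_i$ and $\cD_i^0=\cE_i/\cW_i$. This distribution has rank at most $1+s_i$, and it is bracket generating because $\cE_i\supset\cD_i$.

To prove $(i)$, let $\cR=\fr g+\bigoplus\cE_i$ along $S$, where $\fr g$ stands for the tangent spaces to the orbits. Then $\cR\cap\ker\psi=\fr g+\bigoplus\cW_i$, and by~\eqref{WE}
\begin{gather}\label{CR}
[\cC,\cR\cap\ker\psi]\subset\cR.
\end{gather}
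For $-1\le l\le k-1$, let $\cK^l\subset TS$ be the common kernel of $dx,dt,du_0,\dots,du_l$. We have $\cK^{k-1}\subset\fr g+\cC\subset\cR$. Suppose that $\cK^l\subset\cR$ for some $l\ge0$. Then $\cK^l\subset\cR\cap\ker\psi$. The truncated total derivative $D_x$ lies in $\ann I$, and $[\partial/\partial u_{l+1},D_x]=\partial/\partial u_l$. So~\eqref{CR} gives $\cK^{l-1}\subset\cR$. By induction $TS=\cK^{-1}+\cC\subset\cR$. As $\cR$ also contains every $\cD_i$, it is all of $TP|_S$. This is $(i)$.

To prove $(ii)$, suppose that $\xi_i$ is a section of $\cW_i$ on an open set. As a vector field on $P$ it is then tangent to $S$, preserves $\cC$, and annihilates $x$, $t$, $u$. Taking Lie derivatives of the contact forms $du_l-u_{l+1}dx-(\cdots)\,dt$ shows successively that it annihilates all the $u_l$. So at each point it equals the generator of some $\xi'\in\fr g$, whose components $\xi'_j$ vanish at that point for $j\ne i$. Definition~\ref{Data}$(ii)$ gives $\xi'=0$, and hence $\xi_i=0$.
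\end{proof}

\begin{Theorem}\label{Bound}
In the notation of Theorem~{\rm\ref{Main3}}, $r\le(s+1)(s+4)$, and $r\le2$ if $s=1$.
\end{Theorem}

\begin{proof}
Regard $\fr s$ as a quotient of $\fr g$, and let $\fr k_j$ be the kernel of the action on $M_j$. The image of the ideal $\fr k_j$ in $\fr s$ is $0$ or $\fr s$. Suppose that for some $i$ it is $\fr s$ for all $j\ne i$. Then an iterated bracket of these ideals also maps onto $\fr s$. But this bracket lies in $\bigcap_{j\ne i}\fr k_j=0$, a contradiction. Hence $\fr s$ is a quotient of $\fr g/\fr k_j$ for at least two indices, say $j=1,2$.

Let $\fr q_j$ consist of the elements of $\fr g$ that are tangent to $\cD_j^0$ at a given point. Lemma~\ref{Desc}$(i)$ gives $\fr q_1+\fr q_2=\fr g$. So for one of the two indices, the image of $\fr q_j$ in $\fr s$ has dimension at least $\frac12\dim\fr s$ on an open subset of $M_j^0$. By Lemma~\ref{Desc}$(ii)$ we can apply Theorem~\ref{Sym} to the action of $\fr g/\fr k_j$ on $M_j^0$, with $d=s+1$.
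\end{proof}

A real simple Lie algebra with $r\le2$ is $\fr{sl}(2,\C)$ or a real form of $A_1$, $A_2$, $B_2$ or $G_2$. It has a faithful complex representation of dimension $2$, $3$, $4$ or $7$. The type $A_1$ occurs for the system~\eqref{LV}. The following result therefore completes the proof of Theorem~\ref{Main3}.

\begin{Theorem}
Each split simple Lie algebra $\fr s$ of type $A_2$, $B_2$ or $G_2$ is the Vessiot algebra of a strictly hyperbolic system~\eqref{QL} with $N=2$.
\end{Theorem}

\begin{proof}
Grade $\fr s$ by height and let $\nu$ be the number of positive roots, so that $\dim\fr s=2\nu+2$. The flag manifold $F$ has dimension $\nu$ and carries the invariant bracket generating rank~2 distribution $\fr s_{\ge-1}/\fr s_{\ge0}$. Let $F^{(p)}$ be its $p$-th prolongation. Fix a subspace $\fr q'\subset\fr s$, and let $U_p(a)$ consist of the elements of $\fr q'$ that are tangent to the distribution at $a\in F^{(p)}$. For a line $\ell$ at $a$ we have
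\begin{gather*}
U_{p+1}(a,\ell)=\{\xi\in U_p(a)\,|\,\xi(a)\in\ell\},
\end{gather*}
which has codimension at most one in $U_p(a)$.

Suppose this codimension is zero on an open set, on which we may take $U_p$ to have constant rank. Then the elements of $U_p(a)$ vanish at $a$. Their linearizations preserve the distribution, so the derivative of a section of $U_p$ along the distribution is again in $U_p$. Thus $U_p$ is a constant subspace whose elements vanish on an open set, and $U_p=0$. We conclude that the generic dimension of $U_p$ drops by one at each step until it is zero.

Take $\fr q'=\fr s_{\le1}$, the space of elements tangent to the distribution at the point of $F$ opposite to the base point. Then $\dim U_0=6$ near the base point, so $U_6=0$ generically. Hence on an open subset of $F^{(6)}\times F$ the action is free and its orbits meet the sum of the two distributions trivially. The quotient is a $4$-manifold whose tangent bundle is the direct sum of two plane fields.

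Consider the surfaces that meet each plane field in a line. Images of products of integral curves have this property, and a suitable two-parameter family of them foliates the quotient. Let $x$, $t$ be first integrals of this foliation, and complete them to coordinates $(x,t,u^1,u^2)$. After a linear change of $(x,t)$, the annihilators of the plane fields have bases $\{dx-\lambda_jdt,\ l_j(du-b\,dt)\}$, $j=1,2$, with $\lambda_1\ne\lambda_2$ and $l_1$, $l_2$ independent. The surfaces which are graphs over $(x,t)$ are thus the solutions of a strictly hyperbolic system~\eqref{QL}.

As in Theorem~\ref{Conv}, the $p$-th prolongation of this system is the quotient of $F^{(6+p)}\times F^{(p)}$. Taking $\fr q'=\fr s$ above shows that Definition~\ref{Data}$(ii)$ holds at generic points for large $p$. The system is therefore Darboux integrable, with Vessiot algebra $\fr s$.
\end{proof}

\begin{Remark}
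No bound on $r$ can be independent of the multiplicities. For any matrix group $G$, the system $g_y=ga$, $a_x=0$, with $a\in\fr g$, has the solutions $g=g_1(x)g_2(y)$ and Vessiot group $G$; compare~\cite{AFV}.
\end{Remark}

\section{Examples}

\begin{Example}\label{ExLV}
We return to the system~\eqref{LV}. With $x_1$, $x_2$, $x_3$ independent, the functions~\eqref{LVsol} satisfy
\begin{gather*}
\partial_jv_i=v_iv_j,\qquad\partial_kv_i=-v_iv_k,
\end{gather*}
and~\eqref{LV} follows by subtraction. The second prolongation of~\eqref{LV} is represented by the open sets $M_i=\{f_i'\ne0\}\subset J^3(\R,\R)$, the group ${\rm PSL}(2,\R)$ acting on the $f_i$, and the slice $x_1+x_2+x_3=0$. The intermediate integrals are $x_i$ and the Schwarzian derivative of $f_i$.

Let $v_i(\tau)$ be given along a curve $x_i(\tau)$ with $\dot x_i\ne0$, and put $a_i=v_i\dot x_i$. Equation~\eqref{Lie} becomes the linear system
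\begin{gather*}
2\dot\phi_i=a_i(\phi_j-\phi_k)+(a_j-a_k)\phi_i,\qquad\phi_1+\phi_2+\phi_3=0.
\end{gather*}
If $\phi$ and $\chi$ are independent solutions, then $f_i(x_i(\tau))=\phi_i(\tau)/\chi_i(\tau)$ satisfies
\begin{gather*}
\frac{df_i}{d\tau}=a_i\frac{(f_i-f_j)(f_i-f_k)}{f_j-f_k}.
\end{gather*}
With these $f_i$, formula~\eqref{LVsol} solves the Cauchy problem.
\end{Example}

\begin{Example}
In this example the slice depends on the solution. Consider the third order equation for $z(x,y)$,
\begin{gather}\label{Nom}
(\log|R|)_{xy}=\left(\frac{1}{R(x-y)}\right)_x+\left(\frac{R}{x-y}\right)_y,\qquad R=\frac{(z-x)z_x}{(y-z)z_y},
\end{gather}
where $x$, $y$, $z$ are distinct and $z_xz_y\ne0$. Its characteristics are the level curves of $x$, $y$ and $z$. On a solution the three forms
\begin{gather}
d\log\beta=-\frac{R\,dx}{x-y}+\left(\frac{1}{R(x-y)}-\frac{R_y}{R}\right)dy,\nonumber\\
d\mu=\frac{\beta(R\,dx-dy)}{x-y},\qquad d\kappa=\beta\,dy-y\,d\mu\label{Quad}
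\end{gather}
are closed and define functions $\beta$, $\mu$, $\kappa$. Differentiation shows that $\mu x+\kappa$, $\mu y+\kappa$ and $\mu z+\kappa$ are functions $f_1(x)$, $f_2(y)$ and $f_3(z)$. So the solutions of~\eqref{Nom} are given by the condition that the points $(x,f_1(x))$, $(y,f_2(y))$, $(z,f_3(z))$ be collinear. This condition is the slice in the product of the three manifolds $\{f_i''\ne0\}\subset J^3(\R,\R)$. The Vessiot group is the solvable non-abelian group $f(X)\mapsto c_0f(X)+c_1X+c_2$.

Given Cauchy data along a curve with parameter $\tau$, the quadratures~\eqref{Quad} determine $\mu(\tau)$ and $\kappa(\tau)$. The solution~\eqref{dAl} is the surface $(x(t_1),y(t_2),z(t_3))$, where
\begin{gather*}
\det\begin{pmatrix}
1&x(t_1)&\mu(t_1)x(t_1)+\kappa(t_1)\\
1&y(t_2)&\mu(t_2)y(t_2)+\kappa(t_2)\\
1&z(t_3)&\mu(t_3)z(t_3)+\kappa(t_3)
\end{pmatrix}=0.
\end{gather*}
\end{Example}

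\appendix

\section{Simple Lie algebras of symmetries of a distribution}\label{App}

This appendix proves the bound used in Theorem~\ref{Bound}. We begin with a lemma on a complex semisimple Lie algebra $\fr s$ of rank $r$. Let $\fr b=\fr t+\fr n$ be a Borel subalgebra, and write $\langle\,,\rangle$ for the Killing form.

\begin{Lemma}\label{Orb}
Suppose that $\eta\in\fr s$ lies in no proper parabolic subalgebra containing $\fr b$. Then the map $\fr n\to\fr s/\fr n$, $\xi\mapsto[\xi,\eta]$, has rank at least $r$. If the rank is $r$, then $\eta$ is congruent modulo $\fr b$ to a sum of non-zero root vectors, one for each negative simple root.
\end{Lemma}

\begin{proof}
By duality, the rank is the dimension of the orbit $O$ of $\eta$ in $\fr s/\fr b$ under the Borel subgroup. The span of $O$ is a $\fr b$-submodule. Let $\Psi$ be the set of positive roots $\beta$ for which $-\beta$ is one of its weights. Its annihilator in $\fr n$ is an ideal of $\fr b$. If this ideal contained a simple root vector, it would contain the nilradical of the corresponding maximal parabolic subalgebra, and $\eta$ would lie in that parabolic. So $\Psi$ contains all the simple roots. A generic $\eta'\in O$ has non-zero components for all $\beta\in\Psi$. Hence $[\fr t,\eta']$ has dimension $r$ modulo $\fr b$, and $\dim O\geq r$.

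Suppose that $\dim O=r$ and that a root $\beta\in\Psi$ of maximal height is not simple. Write $\beta=\gamma+\alpha$ with $\alpha$ simple and $\gamma\in\Psi$. Then $[e_\gamma,\eta']\equiv[H,\eta']$ modulo $\fr b$ for some $H\in\fr t$. The left side has no component of weight $-\gamma$ or $-\beta$, but has a non-zero component of weight $-\alpha$. Thus $\gamma(H)=\beta(H)=0$ and $\alpha(H)\ne0$, which is impossible.
\end{proof}

\begin{Theorem}\label{Sym}
Let a finite-dimensional real Lie algebra $\fr h$ act, effectively on every open set, by symmetries of a bracket generating distribution $\cD$ of rank at most $d$. Let $\fr s$ be a simple quotient of $\fr h$ and let $r$ be the rank of $\fr s\otimes\C$. Suppose that, for all $a$ in an open set, the image in $\fr s$ of
\begin{gather*}
\fr q=\{\xi\in\fr h\,|\,\xi(a)\in\cD_a\}
\end{gather*}
has dimension at least $\frac12\dim\fr s$. Then $r\le d(d+3)$, and $r\le2$ if $d=2$.
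\end{Theorem}

\begin{proof}
We work near a generic point $a$, where all the ranks that occur are constant, and we complexify all vector spaces. Let $\fr p\subset\fr q$ be the isotropy algebra, and write $\dim\fr s=2\nu+r$.

Elements of $\fr h$ are determined by a finite jet at $a$. Indeed, the spaces of elements vanishing to order $j$ decrease with $j$. When two consecutive ones agree near $a$, they have zero derivative, so they are constant and therefore zero. Since $\cD$ is bracket generating, the eigenvalues of $\xi\in\fr p$ on the tangent space at $a$ are non-empty sums of its eigenvalues on $\cD_a$. Its eigenvalues on jets of vector fields are integer combinations of these. It follows that
\begin{gather}\label{Nil}
\text{if $\xi\in\fr p$ is nilpotent on $\cD_a$, then $\ad\xi$ is nilpotent.}
\end{gather}

The elements of $\fr p$ that are strictly upper triangular in a basis of $\cD_a$ form a subalgebra of codimension at most $d(d+1)/2$. By~\eqref{Nil} its image in $\fr s$ has dimension at most $\nu$. Therefore $\nu+r/2\le\nu+d(d+1)/2+d$, which is the first bound.

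Now let $d=2$ and suppose that $r\geq3$, so that $\nu\ge6$. Divide by the orbits of the kernel of $\fr h\to\fr s$. On the quotient, $\fr s$ preserves a bracket generating distribution of rank at most two, and $\fr p$, $\fr q$ are replaced by their images. This action is not trivial. Otherwise $\fr s$ would be a quotient of $\fr p$, and by~\eqref{Nil} a quotient of a subalgebra of $\fr{gl}_2$. The distribution does not have rank one, since only a simple algebra of rank one can act on a line. We may thus assume that $\fr h=\fr s$ and that $\cD$ has rank two. We have
\begin{gather}\label{Dimq}
\dim\fr q\geq\nu+2.
\end{gather}
If $\dim\fr q/\fr p=2$, then the action is transitive and $\fr q$ generates $\fr s$.

No $\xi\in\fr p$ has a double non-zero eigenvalue on $\cD_a$. For such an element, $\ad\xi$ would be invertible on $\fr s/\fr p$. Then $\fr p$ would contain the generalized null space of $\ad\xi$, and with it a Cartan subalgebra of $\fr s$. By~\eqref{Nil} this would embed in $\fr{gl}_2$, contradicting $r\ge3$. Hence the image of $\fr p$ in $\fr{gl}(\cD_a)$ is either $\fr{sl}_2$, or triangular with a diagonal part of dimension at most one.

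\medskip\noindent\emph{Case $1$: the image is $\fr{sl}_2$.}
The differential of an invariant function restricts to a $\fr p$-invariant covector on $\cD_a$, which must vanish. So invariant functions are constant and the action is transitive. Consider the Weisfeiler filtration~\cite{We}, defined for $j\geq0$ by
\begin{gather*}
F^0=\fr p,\qquad F^{-1}=\fr q,\qquad F^{-j-2}=F^{-j-1}+[\fr q,F^{-j-1}],\\
F^{j+1}=\{\xi\in F^j\,|\,[\xi,\fr q]\subset F^j\}.
\end{gather*}
It is finite and satisfies $[F^i,F^j]\subset F^{i+j}$, and $F^0/F^1=\fr{sl}_2$. Let $E$ be the degree operator on the associated graded algebra. For $\phi\in F^1$ and $\xi\in\fr q$, computing traces on the graded algebra gives
\begin{gather*}
\langle\phi,\xi\rangle=\tr\big([E,\ad\phi]\ad\xi\big)=\tr\big(E\ad[\phi,\xi]\big)=0,
\end{gather*}
because $\fr{sl}_2$ acts with trace zero in each degree. Hence $\langle[F^1,\fr q],\fr p\rangle=\langle F^1,[\fr q,\fr p]\rangle=0$. The kernel of the Killing form restricted to $\fr p$ is $F^1$, so $[F^1,\fr q]\subset F^1$. Then $F^1$ is a nilpotent ideal of $\fr s$, and so $F^1=0$. This gives $\dim\fr q=5$, contradicting~\eqref{Dimq}.

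\medskip
In the remaining cases $\fr p$ is solvable. Choose a Borel subalgebra $\fr b=\fr t+\fr n$ containing it. The elements of $\fr p$ that are nilpotent on $\cD_a$ form a subalgebra $\fr u\subset\fr n$, of codimension at most one in $\fr p$. They map $\cD_a$ into a single line. By~\eqref{Dimq}, $\dim\fr u\ge\nu-1$.

\medskip\noindent\emph{Case $2$: $\fr u=\fr n$.}
The subalgebra $\fr n$ varies with the point $a$. Its derivative along $v\in\cD_a$ is a map $\fr n\to\fr s/\fr n$ of the form $\xi\mapsto[\xi,\eta_v]$, where $\eta_v\in\fr s/\fr b$ is linear in $v$. Differentiate the condition that a section of $\fr u$ vanishes at its own base point. This shows that the derivative of the section, evaluated at $a$, lies in the line mentioned above. The map therefore has rank at most $1+\dim\fr p/\fr u\le2$.

By Lemma~\ref{Orb}, each $\eta_v$ lies in a proper parabolic subalgebra containing $\fr b$. There are finitely many of these, so one of them contains all the $\eta_v$, and on some open set it can be taken of a fixed type. This parabolic subalgebra has zero derivative along $\cD$, so it is constant. It depends equivariantly on $a$, so it is normalized by $\fr s$. This is impossible.

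\medskip\noindent\emph{Case $3$: $\fr u$ is a hyperplane in $\fr n$.}
Now $\dim\fr p/\fr u=1$ and $\dim\fr q/\fr p=2$, so $\fr q$ generates $\fr s$. Choose $\eta\in\fr q$ satisfying the hypothesis of Lemma~\ref{Orb}. There is a subspace $\fr p\subset\fr p'\subset\fr q$ with $\dim\fr p'/\fr u=2$ and $[\fr u,\fr q]\subset\fr p'$. The map in Lemma~\ref{Orb} therefore has rank at most three.

It follows that $r=3$ and that $\eta\equiv f$ modulo $\fr b$, where $f$ is a principal nilpotent element of height $-1$. The complexified algebra $\fr s$ is simple, since its rank is odd. Equality in the rank estimate also gives
\begin{gather*}
\fr p'\cap\fr n=\fr u,\qquad\fr p'+\fr n=[\fr u,\eta]+\fr n\subset\fr b.
\end{gather*}

Let $\fr n_2$ be the part of $\fr n$ of height two. It has dimension $r-1$, and $\ad f$ is injective on it. A subalgebra of codimension one in $\fr n$ contains $[\fr n,\fr n]$, so $[\fr n_2,\eta]\subset\fr p'\cap\fr n=\fr u$. Hence
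\begin{gather*}
\fr u=[\fr n_2,f]+[\fr n,\fr n],\qquad\fr p'+\fr n=[[\fr n_2,f],f]+\fr n.
\end{gather*}
Let $h\in\fr t$ be the element defining the grading by height. Since $[f,[f,h]]=0$, the last space is orthogonal to $h$.

Finally take $\zeta\in\fr p\setminus\fr u$, and let $H\ne0$ be its component in $\fr t$. We have $[\zeta,\eta]\in\fr q=\C\eta+\fr p'$, so $[H,f]\in\C f$. Thus $H$ is a non-zero multiple of $h$. But $\langle H,h\rangle=0$ and $\langle h,h\rangle\ne0$. This contradiction proves that $r\le2$.
\end{proof}

\end{document}
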